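\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\HFKa}{\widehat{\mathrm{HFK}}}
\newcommand{\lk}{\ell k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Cosmetic surgeries and pretzel knots]{A short proof of the purely
cosmetic surgery conjecture for pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the theorem of Stipsicz and Szab\'o
that nontrivial pretzel knots have no purely cosmetic surgeries. When the
number of strands is odd, we show that the finite type invariants of orders
two and three already detect the unknot.
\end{abstract}
\maketitle

\section{Introduction}
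\label{sec:intro}

For a knot $K\subset S^3$ and a slope $r\in\Q$, write $S^3_r(K)$ for the
oriented three-manifold obtained by $r$-surgery on $K$. We say that $K$ has
\emph{purely cosmetic surgeries} if there is an orientation-preserving
diffeomorphism $S^3_r(K)\cong S^3_s(K)$ with $r\neq s$.

\begin{conj}[PCSC]
No nontrivial knot has purely cosmetic surgeries.
\end{conj}

Families for which this was established include genus one
knots~\cite{Wang}, two-bridge knots~\cite{IJMS}, composite knots~\cite{Tao}
and, by computer, prime knots of up to 16 crossings~\cite{Hanselman}. Our
subject is the following case.

\begin{thm}[Stipsicz--Szab\'o~\cite{SSz}]\label{thm:main}
Every nontrivial pretzel knot satisfies PCSC.
\end{thm}

The proof in~\cite{SSz} reduces the problem to genus two and then works
through the pretzel knots of that genus. It relies on the four results just
listed and on the genus calculations of Gabai~\cite{Gabai} and
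Kim--Lee~\cite{KimLee}. Later Daemi, Lidman and Miller Eismeier~\cite{DLME}
used filtered instanton homology to reduce PCSC to genus two knots with
trivial Alexander polynomial; for pretzel knots this still leaves a
Diophantine problem, cf.~\cite{Belousov}. A proof of the whole conjecture has
been announced in~\cite{OpenAI}.

We use none of these results. Our inputs are three general obstructions and
the Kauffman state model for knot Floer homology, all of which are also used
in~\cite{SSz}. The saving comes from applying the finite type invariants
$v_2$ and $v_3$ first, for any number of strands. Suitably combined, the
equations $v_2=v_3=0$ say that a sum of nonnegative terms vanishes
(Lemma~\ref{lem:key}). This observation and the inequality of arithmetic and
geometric means settle all pretzel knots with an odd number of strands, with
no reference to their genus or knot Floer homology. For an even number of
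strands, Floer homology supplies one linear equation, after which the same
lemma applies.

We now fix conventions. For arbitrary $a_1,\ldots,a_n\in\Z$, the diagram
$P(a_1,\ldots,a_n)$ has $n$ vertical \emph{strands}, arranged cyclically,
each joined to the next at the top and at the bottom. The $i$th strand is the
two-braid $\sigma^{a_i}$. In an oriented diagram a strand is \emph{parallel}
if its two arcs both point up or both point down, and \emph{antiparallel}
otherwise. It contributes $a_i$ to the writhe in the first case and $-a_i$ in
the second. We use the following standard facts.
\begin{itemize}
\item Cyclic permutation of the parameters preserves the link. Negating all
of them gives the mirror image, which does not affect PCSC.
\item A parameter $\pm1$ can be flyped past its neighbors, so any pair of
parameters $1,-1$ can be deleted by a Reidemeister~2 move. Adjacent
parameters $2,-1$ can be replaced by $-2$, as the rational tangles agree.
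\item $P(a_1)$ is the unknot, $P(a_1,a_2)$ is the torus link
$T_{2,a_1+a_2}$, and $P(0,a_2,\ldots,a_n)$ is the connected sum
$T_{2,a_2}\#\cdots\#T_{2,a_n}$.
\end{itemize}
After a cyclic permutation, a pretzel \emph{knot} has one of three types:
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
type & $n$ & $a_1$ & $a_2,\ldots,a_n$ & first strand & other strands\\ \hline
I & odd & odd & odd & antiparallel & antiparallel\\
II & odd & even & odd & antiparallel & parallel\\
III & even & even & odd & parallel & parallel
\end{tabular}
\end{center}
To see the orientations, follow the knot. In type I it crosses every strand
twice in the same horizontal direction, so all strands are antiparallel. In
the other types it crosses strands $2,\ldots,n$, turns back in the first
strand, and crosses them in the opposite direction. These strands are
therefore parallel, and they point alternately up and down. The two arcs of
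the first strand point opposite to strands $2$ and $n$ respectively, so they
agree exactly when $n$ is even.

Section~\ref{sec:obstructions} states the results that we quote, and
Section~\ref{sec:formulas} computes $v_2$ and $v_3$. Types I and II are
treated in Section~\ref{sec:odd}. Section~\ref{sec:even} treats type III and
ends with the proof of Theorem~\ref{thm:main}.

\section{Obstructions from the Jones polynomial and knot Floer homology}
\label{sec:obstructions}

The invariants $v_2$ and $v_3$ of a knot can be read off from its Jones
polynomial:
\[
V_K(e^h)=1-3v_2(K)h^2-6v_3(K)h^3+O(h^4).
\]
In particular they vanish on the unknot, they add under connected sum, and
their vanishing is unaffected by mirroring. Here $v_2$ is the
$z^2$-coefficient of the Conway polynomial $\nabla_K(z)$, and $v_3=-2w_3$ for
Lescop's invariant $w_3$; see \cite[Section~2]{IchiharaWu}. To clear
denominators we put
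\[
X=8v_2,\qquad Y=24v_3.
\]

\begin{thm}[Boyer--Lines~\cite{BoyerLines}, Ichihara--Wu
{\cite[Theorem~1.1]{IchiharaWu}}]\label{thm:IW}
If $K$ has purely cosmetic surgeries, then $X(K)=Y(K)=0$. \qed
\end{thm}

For a skein triple $(K_+,K_-,K'\cup K'')$ with $K_\pm$ knots and
$\ell=\lk(K',K'')$, one has $v_2(K_+)-v_2(K_-)=\ell$ and
\[
v_3(K_+)-v_3(K_-)=\tfrac12\bigl(v_2(K_+)+v_2(K_-)+\ell^2\bigr)
-v_2(K')-v_2(K''),
\]
by \cite[Proposition~7.2]{Lescop} or \cite[Section~2]{IchiharaWu}. If $K'$
and $K''$ are unknots and $\lambda=2\ell$, these formulas become
\begin{equation}\label{eq:skein}
\begin{split}
X(K_+)-X(K_-)&=4\lambda,\\
Y(K_+)-Y(K_-)&=\tfrac32\bigl(X(K_+)+X(K_-)\bigr)+3\lambda^2.
\end{split}
\end{equation}

Knot Floer homology $\HFKa(K)$, with coefficients in $\Z/2\Z$, carries an
Alexander grading $A$ and a Maslov grading $M$. Put $\delta=A-M$. The
thickness $th(K)$ is the difference between the largest and smallest
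$\delta$-gradings in which $\HFKa(K)$ is nonzero. The definition of the
invariant $\tau$ in~\cite{OSzGenus} shows that $\HFKa(K)$ is nonzero in
bigrading $(A,M)=(\tau(K),0)$, hence in $\delta$-grading $\tau(K)$.

\begin{thm}[Ni--Wu {\cite[Theorem~1.2(c)]{NiWu}}]\label{thm:NiWu}
If a nontrivial knot $K$ has purely cosmetic surgeries, then $\tau(K)=0$.
\qed
\end{thm}

\begin{thm}[Hanselman {\cite[Theorem~2 and Corollary~3]{Hanselman}}]
\label{thm:Hanselman}
If a nontrivial knot $K$ has purely cosmetic surgeries and $th(K)\leq5$, then
its Seifert genus satisfies $g(K)\leq2$. \qed
\end{thm}

\section{Finite type invariants of pretzel knots}
\label{sec:formulas}

Let $P$ be a pretzel knot with odd parameters $b_1,\ldots,b_k$. Define the
linear, quadratic and cubic sums
\[
L=\sum_i b_i,\qquad Q=\sum_i(b_i^2-1),\qquad C=\sum_i b_i(b_i^2-1).
\]
In types II and III we write $a=a_1$ for the even parameter and $S=a+L$ for
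the sum of all the parameters.

Formulas of the following kind are known. See~\cite{Sleptsov}, and compare
\cite[Lemma~2.2]{Varva} for type I and the twist formula of
\cite[Section~2]{IchiharaJong} for type II. We derive them in the form we
need.

\begin{prop}\label{prop:formulas}
According to the type of $P$, its invariants $X$ and $Y$ satisfy
\begin{align*}
\mathrm{(I)}\quad X&=L^2-1-Q, & 2Y&=L^3-L-C-3LX;\\
\mathrm{(II)}\quad X&=Q-2aL, & 2Y&=2C-3a(Q-aL+L^2);\\
\mathrm{(III)}\quad X&=Q+S^2-L^2, &
Y&=C-(L^3-L)+(S^3-S)+\tfrac32a(Q-L^2+1).
\end{align*}
\end{prop}

\begin{proof}
For $n=1$ both sides of each formula vanish, so let $n\geq2$. A \emph{step}
raises one parameter from $m-1$ to $m+1$; it is a crossing change. In each
step below, the oriented resolution is a pretzel link with an even number of
parameters, all odd. Each component of such a link uses one arc of every
strand and so has no self-crossings. Thus both components are unknots, and
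\eqref{eq:skein} applies with $\lambda$ equal to the writhe of this pretzel
diagram. Note that as $x$ goes from $m-1$ to $m+1$, the functions $x^2-1$ and
$x^3-x$ increase by $4m$ and $6m^2$.

The step from $T_{2,m-1}$ to $T_{2,m+1}$, with $m$ even, has resolution
$T_{2,m}$ and $\lambda=m$. Starting from the unknot, \eqref{eq:skein} gives
\[
X(T_{2,b})=b^2-1,\qquad Y(T_{2,b})=b^3-b
\]
for all odd $b$. By additivity, $(X,Y)=(Q,C)$ when $a=0$, in agreement with
(II) and (III). Formula (I) holds for the unknot $P(1,-1,\ldots,1,-1,1)$. It
remains to check that the two sides of each formula change equally under a
step, in any parameter for type I and in $a$ for the other types.

\smallskip
{\bf Case I}: Let $R$ be the sum of the parameters that stay fixed, and let
$\overline X$ be the mean of the values of $X$ before and after the step. The
strand is antiparallel, so the step goes from $K_+$ to $K_-$, the resolution
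deletes the strand, and $\lambda=-R$. Hence $X$ changes by $4R$, and $2Y$ by
$-6\overline X-6R^2$. The right-hand sides change by $4(R+m)-4m=4R$ and by
\[
6(R+m)^2-6m^2-3\bigl(2\overline X+4R(R+m)\bigr)=-6\overline X-6R^2.
\]

{\bf Case II}: Again the step goes from $K_+$ to $K_-$ and the resolution
deletes the strand, but now $\lambda=L$. So $X$ changes by $-4L$, which proves
the first formula. Then $2Y$ changes by $-6(Q-2mL)-6L^2$, and so does
$2C-3a(Q-aL+L^2)$.

\smallskip
{\bf Case III}: The step goes from $K_-$ to $K_+$ with $\lambda=m+L$, exactly
as for the torus knot $T_{2,S}$. Subtract the two instances of
\eqref{eq:skein}. We find that $X(P)-X(T_{2,S})$ is independent of $a$, hence
equal to $Q-L^2+1$, and that $Y(P)-Y(T_{2,S})$ increases by $3(Q-L^2+1)$ at
each step. This is (III).
\end{proof}

\section{PCSC for pretzel knots with an odd number of strands}
\label{sec:odd}

For five parameters, the equations in the next lemma are the power sum
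equations reached in \cite[Section~6]{SSz}, where they are handled by a case
analysis on the signs. Using the numbers $b_i^2-1$ as weights solves them for
any number of parameters.

\begin{lem}\label{lem:key}
Let $b_1,\ldots,b_k$ be odd integers, with $k$ odd, such that $Q=L^2-1$ and
$C=L^3-L$. Then deleting pairs $1,-1$ reduces the list to the single entry
$L$.
\end{lem}

\begin{proof}
The sum $L$ is odd, and after negating the list we may assume $L>0$. The terms
of $Q$ are nonnegative, so $Q=L^2-1$ gives $|b_i|\leq L$. Therefore every term
of
\[
\sum_i(b_i^2-1)(L-b_i)=LQ-C=0
\]
is nonnegative, and each $b_i$ is $1$, $-1$ or $L$. If $L=1$ we are done. If
$L>1$, then $Q=L^2-1$ shows that exactly one entry equals $L$, and the other
entries sum to zero.
\end{proof}

\begin{prop}\label{prop:odd}
A pretzel knot $P$ with an odd number of strands and with $X(P)=Y(P)=0$ is the
unknot.
\end{prop}

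\begin{proof}
In type I, Proposition~\ref{prop:formulas} gives the hypotheses of
Lemma~\ref{lem:key}. So $P=P(L)$, which is the unknot.

In type II, Proposition~\ref{prop:formulas} gives
\[
Q=2aL,\qquad C=\tfrac34(a+L)Q.
\]
Suppose that $Q=0$. Then all $b_i$ are $\pm1$, and $a=0$ or $L=0$.
Accordingly $P$ is a connected sum of unknots or reduces to $P(a)$, and in
both cases it is trivial.

Suppose that $Q>0$. After mirroring, the even integers $a$ and $L$ are both
positive. If $b$ is the largest $b_i$, then $C\leq bQ$, so
$b\geq\frac34(a+L)$ and
\[
Q+1\;\geq\; b^2\;\geq\;\tfrac9{16}(a+L)^2\;\geq\;\tfrac94aL\;=\;\tfrac98Q.
\]
Thus $2aL=Q\leq8$, which forces $a=L=2$, $Q=8$ and $b=3$. The other $b_i$ are
then $\pm1$ with sum $-1$, and $P=P(2,-1,3)=P(-2,3)=T_{2,1}$ is the unknot.
\end{proof}

By Theorem~\ref{thm:IW}, this proves PCSC in types I and II.

\section{Pretzel knots with an even number of strands}
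\label{sec:even}

In the next two lemmas $P=P(a_1,\ldots,a_n)$ is of type III with $a\neq0$. Let
$\varepsilon_i$ be the sign of $a_i$, and put $E=\sum_{i=1}^n\varepsilon_i$.
All strands are parallel, so the crossings of the $i$th strand have sign
$\varepsilon_i$ and the writhe is $S$.

\subsection{The $\delta$-grading and the genus}
The first lemma makes explicit one case of the state count of
\cite[Section~3]{SSz}; see also~\cite{Lowrance}. The idea of using this count
to control both the thickness and $\tau$ comes from~\cite{SSz}.

\begin{lem}\label{lem:delta}
The group $\HFKa(P)$ is supported in the $\delta$-gradings
$\frac12(S-E\pm1)$. Consequently $th(P)\leq1$ and $2\tau(P)=S-E\pm1$.
\end{lem}

\begin{proof}
By \cite[Theorem~1.2]{OSzAlternating}, $\HFKa$ is the homology of a bigraded
complex generated by the Kauffman states of a diagram. A state marks one
corner at each crossing, and for a chessboard coloring the crossings marked in
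a black corner form a spanning tree of the black graph. A crossing of sign
$\varepsilon$ contributes $\varepsilon/2$ to $\delta$ if its marked corner
lies between the two incoming or the two outgoing edges, and $0$ otherwise.

Color black the $n$ regions between cyclically consecutive strands. Since the
strands are parallel, the corners contributing $0$ are exactly the black ones.
The black graph is an $n$-cycle whose $i$th edge is replaced by $|a_i|$
parallel edges. A spanning tree therefore takes one crossing from every strand
but one, say the $j$th, and
\[
2\delta=S-\sum_{i\neq j}\varepsilon_i=S-E+\varepsilon_j.\qedhere
\]
\end{proof}

As in~\cite{KimLee}, we bound the genus using the Conway polynomial. We need
only the case in which its top coefficient does not cancel.

\begin{lem}\label{lem:genus}
If $E\neq0$, then $2g(P)\geq1+\sum_{i=1}^n(|a_i|-1)$.
\end{lem}

\begin{proof}
Consider any pretzel diagram with $n$ strands, oriented alternately up and
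down. It has $n$ Seifert circles, so its Conway polynomial has degree at most
$d=1+\sum_i(|a_i|-1)$. If $|a_i|\geq2$, the skein relation reads
\[
\nabla_{P(\ldots,a_i,\ldots)}=\nabla_{P(\ldots,a_i-2\varepsilon_i,\ldots)}
+\varepsilon_iz\,\nabla_{P(\ldots,a_i-\varepsilon_i,\ldots)},
\]
and the first term on the right has degree at most $d-2$. By induction, the
coefficient of $z^d$ in $\nabla_P$ is, up to sign, the coefficient of $z$ for
the two-component link $P(\varepsilon_1,\ldots,\varepsilon_n)$. The latter is
the linking number $E/2\neq0$. Hence $2g(P)\geq\deg\nabla_P=d$.
\end{proof}

\subsection{The sum of the parameters}

\begin{prop}\label{prop:even}
A pretzel knot $P$ with an even number of strands that has purely cosmetic
surgeries is the unknot.
\end{prop}

\begin{proof}
Suppose that $P$ is nontrivial. By Theorem~\ref{thm:IW} we have $X=Y=0$. If
$a=0$, then $Q=X=0$ and $P$ is a connected sum of unknots. So $a\neq0$, and
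after mirroring $a<0$. We claim that $S=\pm1$.

If $E=0$, the claim follows from Lemma~\ref{lem:delta}, because $\tau(P)=0$ by
Theorem~\ref{thm:NiWu}.

Let $E\neq0$. Lemma~\ref{lem:delta} and Theorem~\ref{thm:Hanselman} give
$g(P)\leq2$, so by Lemma~\ref{lem:genus}
\[
|a|+\sum_i(|b_i|-1)\leq4.
\]
Thus either $a=-4$ and $Q=0$, or $a=-2$ and $Q\in\{0,8\}$. The equation $X=0$
reads $Q=L^2-S^2=a(a-2S)$. For $a=-4$ it gives $S=-2$, which is impossible
since $S$ is odd. For $a=-2$ it gives $S=Q/4-1=\pm1$. This proves the claim.

With $S=\pm1$, Proposition~\ref{prop:formulas}(III) turns $X=Y=0$ into
$Q=L^2-1$ and $C=L^3-L$. Lemma~\ref{lem:key} now shows that
$P=P(a,L)=T_{2,\pm1}$ is the unknot, a contradiction.
\end{proof}

\begin{rem}
Theorem~\ref{thm:IW} alone does not suffice in type III. The knot
$P(-8,3,3,-1)$ has $(L,Q,C,S)=(5,16,48,-3)$ and hence $X=Y=0$. It is
nontrivial, since Lemma~\ref{lem:delta} gives $\tau\neq0$.
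\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a pretzel knot with purely cosmetic surgeries. If its number of
strands is odd, it is trivial by Theorem~\ref{thm:IW} and
Proposition~\ref{prop:odd}. If that number is even, it is trivial by
Proposition~\ref{prop:even}.
\end{proof}

\end{document}
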